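\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand\Rf{\sqsubseteq}
\newcommand\Cl{\preceq^{\mathrm c}}
\newcommand\CC{\mathcal C}
\newcommand\Vv{\mathsf v}
\newcommand\Vh{\mathsf h}
\newcommand\From{\mathbin{{:}{\in}}}
\newcommand\Half{\mathsf{Half}}
\newcommand\Hint{\mathsf{Hint}}
\newcommand\Top{\mathrm{top}}
\newcommand\E{\mathbb E}
\newcommand\One{\mathbf 1}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Which testing orders are complete for refinement
in probabilistic noninterference?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Which testing orders are complete for refinement?}
\institute{}
\maketitle

\begin{abstract}
McIver, Meinicke and Morgan proved that their secure refinement order is the
compositional closure of Bayes-Risk testing, and asked whether other entropies
have the same closure. We give a necessary and sufficient condition that applies
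to \emph{every} preorder on programs. It comes from a dichotomy: the closure of
a preorder containing refinement either equals refinement, or accepts one
explicit family of grossly invalid implementations, the same family for all
preorders.

\medskip
Among averaged entropies, the complete ones are exactly those that approximate
Bayes Risk after a non-negative linear change of variables. Marginal guesswork
is complete at every threshold strictly between 0 and 1. Guessing entropy,
Shannon Entropy and the R\'enyi entropies of finite positive order are
incomplete, and Shannon Entropy is the least discriminating of all continuous
non-affine averaged entropies.

\medskip
As a case study we classify all measures based on the cost of successive
guesses. The guessing moment of order $\rho$ is complete just when $\rho\le-1$.
\end{abstract}

\section{Introduction}

We study how much the refinement order for probabilistic noninterference depends
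on the measure of security from which it was derived.

\subsection{Elementary testing and the question of completeness}

An \emph{elementary order} compares a specification $S$ with an implementation
$I$ by some simple test. Its \emph{compositional closure} demands that the test
be passed in every program context. The main theorem of McIver, Meinicke and
Morgan \cite{MMM} identifies the closure when the test is Bayes Risk: it is their
structurally defined refinement order $(\Rf)$. They also show that refinement is
respected by Shannon Entropy, guessing entropy and marginal guesswork. They leave
open whether those tests are \emph{complete}, that is whether they too expose
every failure of refinement in some context \cite[\S7.4]{MMM}.

To see what is at stake, let a secret be uniform on $1..N$, with $N$ even, and
consider two ways of leaking it.
\begin{description}
\item[$\Half_N(\theta)$] With probability $\theta$, publish a random set of $N/2$
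values containing the secret. Otherwise publish nothing.
\item[$\Hint_N(t)$] Publish one value. It is the secret with probability
$(1+t)/N$, and otherwise is uniform among the wrong values.
\end{description}
The chances of guessing the secret afterwards are $(1+\theta)/N$ and $(1+t)/N$.
If $\theta<t$, therefore, $\Hint_N(t)$ is not a valid implementation of
$\Half_N(\theta)$, and a complete test must reject it in some context. We will
show that this one family decides completeness.

\subsection{Our results: a summary}

Our principal result (Thm.~\ref{t:main}) concerns an arbitrary preorder containing
$(\Rf)$. Either its closure is $(\Rf)$, or there is $\gamma>0$ such that its
closure accepts
\[
 \Hint_N(1-N^{-\gamma})\quad\text{as an implementation of}\quad\Half_N(N^{-\gamma})
\]
for all large even $N$. The specification here almost never leaks anything, while
the implementation almost doubles the attacker's chance of success. No continuity,
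averaging or numerical measure is assumed. It follows that finitely many incomplete
tests are still incomplete when used together. The polynomial rate is of the right
form, since no single $\gamma$ serves for all preorders (\S\ref{s:case}).

For entropies that are averaged over the attacker's observations we obtain a second
criterion (Thm.~\ref{t:avg}). We then decide the following cases, of which the first
three answer the question of \cite{MMM}.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
Elementary test & Compositional closure\\ \hline
Shannon Entropy & the ``less noisy'' order; not $(\Rf)$\\
guessing entropy & the zonotope order; not $(\Rf)$\\
marginal guesswork, threshold $\alpha$ & $(\Rf)$ iff $0<\alpha<1$\\
R\'enyi entropy, order $\alpha>0$ & $(\Rf)$ iff $\alpha=\infty$\\
cost $w_i$ for needing $i$ guesses & $(\Rf)$ iff $j(w_{j+1}-w_j)$ is not doubling\\
\hline
\end{tabular}
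\end{center}
The two orders named in the table are known from the theory of channels; we
discuss that work in \S\ref{s:concl}.

\section{The sequential semantics and its orders}\label{s:sem}

We use the model of \cite{MMM}. There is a visible variable $\Vv$, whose finite
type contains $0$, and a hidden variable $\Vh$. The completeness proof of
\cite{MMM} enlarges the finite type of $\Vh$ whenever a context needs more values.
We supply those values in advance: $\Vh$ ranges over the positive integers, and
every distribution has finite support. From any input only finitely many states
are reachable, so the results quoted below are unaffected.

Programs are built from \textbf{skip}, atomic probabilistic assignments
$\Vv\From D(\Vv,\Vh)$ and $\Vh\From D(\Vv,\Vh)$, sequential composition, and the
choice $P\oplus_qQ$ that runs $P$ with probability $q$. Here $q$ may depend on
$\Vv$ and $\Vh$, so conditionals are included. A \emph{context} is a program with
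a hole. The attacker sees and remembers each value of $\Vv$ and each branch taken.
Her knowledge is a \emph{split-state} $(v,\delta)$, where $\delta$ is her posterior
for the current $\Vh$. A program denotes a function from split-states to
\emph{hyper-distributions}, that is distributions of split-states.

An output split-state $(v,\delta)$ of probability $p$ gives the \emph{fraction}
$p\delta$, a non-negative row vector. The fractions belonging to one $v$ form a
\emph{partition}. Splitting a fraction into proportional pieces does not change
the hyper-distribution. We have $S\Rf I$ when, for each input and each final $v$,
the partition of $I$ can be obtained from that of $S$ by such splitting followed
by adding up groups of fractions.

Programs are \emph{functionally equivalent} when from each input they give the same
overall distribution of $(\Vv,\Vh)$. The \emph{vulnerability} of a hyper-distribution
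is the expected value of $\max\delta$. The Bayes-Risk order $S\preceq_{\mathsf B}I$
requires functional equivalence and that, from each input, $I$ be no more vulnerable
than $S$. We take three facts from \cite{MMM}.
\begin{description}
\item[(F1)] Refinement is a partial order, is preserved by contexts, and implies
$(\preceq_{\mathsf B})$ [Thms.~1--3].
\item[(F2)] If $S\not\Rf I$ then $\CC(S)\not\preceq_{\mathsf B}\CC(I)$ for some
context $\CC$ [Thm.~4].
\item[(F3)] Given a program, an initial $v$ and a finite set of initial hidden values,
there are finitely many non-negative matrices $M_i$ and visible values $v_i$ such that
the output from $(v,\delta)$ consists of the fractions $\delta M_i$ at $v_i$ [App.~B].
\end{description}

\begin{definition}[Closure, soundness and completeness]
Let $(\preceq)$ be any preorder on programs. Write $S\Cl I$ when
$\CC(S)\preceq\CC(I)$ for all contexts $\CC$. Call $(\preceq)$ \emph{sound} if it
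contains $(\Rf)$. A sound preorder is \emph{complete} if $(\Cl)$ equals $(\Rf)$, and
\emph{incomplete} otherwise.
\end{definition}
The closure is a preorder preserved by contexts. By (F1) it contains $(\Rf)$ exactly
when $(\preceq)$ is sound. Thus only sound preorders can have closure $(\Rf)$.

\section{Symmetric programs and their refinements}\label{s:sym}

We write $\bigoplus_XP(X)$ for the visible choice that samples a finitely-valued
random variable $X$, independently of the state, and runs $P(X)$. When the values of
$X$ are distributions, let $\langle X\rangle$ be the program
$\Vv:=0;\ \bigoplus_X(\Vh\From X)$. It ignores its input, outputs the random
split-state $(0,X)$, and has vulnerability $\E\max X$.

Fix an even $N$. For a distribution $\delta$ on $1..N$ put
$[\delta]=\langle\delta\sigma\rangle$, where $\sigma$ is a uniformly random permutation
matrix. Write $\Top_j(\delta)$ for the sum of the $j$ largest entries of $\delta$.
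Recall that $\delta$ \emph{majorises} $\delta'$ if $\Top_j(\delta)\ge\Top_j(\delta')$
for all $j$, and that this holds just when $\delta'$ is a convex combination of
permutations of $\delta$ \cite{MO}. We have two rules:
\begin{gather}
 \textstyle\bigoplus_X[X]\ \Rf\ [\E X],\label{e:merge}\\
 [\delta]\ \Rf\ [\delta']\quad\text{if $\delta$ majorises $\delta'$.}\label{e:maj}
\end{gather}
The first adds up the fractions having the same $\sigma$. The second follows from the
first, because permuting $\delta$ does not change $[\delta]$.

For $1\le K\le N/2$ and $0\le t\le1$, let $\omega(K,t)$ give probability $(1+t)/N$ to
each of the first $K$ values and share the remainder equally among the others. It is
affine in $t$. With $L(K,t)=[\omega(K,t)]$, the programs of the introduction are
\[
 \Half_N(\theta)=L(N/2,1)\oplus_\theta L(N/2,0),\qquad \Hint_N(t)=L(1,t).
\]
By \eqref{e:maj}, decreasing the parameter of either program refines it. The two rules
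also give
\begin{equation}\label{e:base}
 \Half_N(t)\ \Rf\ L(N/2,t)\ \Rf\ L(K,t).
\end{equation}
Comparing vulnerabilities, we conclude that $\Half_N(\theta)\Rf\Hint_N(t)$ iff
$\theta\ge t$.

\section{The orders whose compositional closure is refinement}\label{s:main}

Suppose that $(\preceq)$ is sound but incomplete, so that its closure accepts some
invalid implementation. We put that one error into a standard form, convert it into a
law about the programs $L(K,t)$, and then iterate the law.

\subsection{An error that does not depend on the input}

\begin{lemma}[Standard form]\label{l:std}
There are $n\ge2$ and random distributions $X,Y$ on $1..n$ with
$\langle X\rangle\Cl\langle Y\rangle$ and $\E\max X<\E\max Y$.
\end{lemma}
\begin{proof}
Take $S\Cl I$ with $S\not\Rf I$. After applying the context of (F2) we may assume that,
from some input $(v,\delta)$, either $I$ is more vulnerable than $S$ or their overall
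output distributions differ. In the second case some state $(v',h')$ is more probable
under $I$. Append a conditional that sets $\Vh$ to $1$ in that state, and otherwise
assigns it uniformly and atomically from $\{1,2\}$. If the state has probability $p$
then the vulnerability becomes $(1+p)/2$, so we are in the first case.

Now prefix $\Vv:=v;\ \Vh\From\delta$ and append $\Vv:=0$. The resulting programs have
the form $\langle X\rangle$ and $\langle Y\rangle$, and they are still related by
$(\Cl)$.\qed
\end{proof}
Fix these $n,X,Y$, and put $x=\E\max X$ and $y=\E\max Y$. None of them depends on $N$.

\subsection{A biased averaging law}

\begin{lemma}[Biased averaging]\label{l:bias}
If $nK\le N/2$ and $0\le a\le b\le1$, then
\[
 L(nK,b)\oplus_xL(nK,a)\ \ \Cl\ \ L\bigl(K,\ yb+(1-y)a\bigr).
\]
\end{lemma}
With $x$ in place of $y$ on the right, this would be a true refinement.
\begin{proof}
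Divide the first $nK$ values into $n$ blocks of size $K$. For a distribution $z$ on
$1..n$, let $\delta(z)$ give probability $(1+a+(b-a)z_j)/N$ to each value in block $j$,
sharing the remainder equally among the last $N-nK$ values. Put
$\tau(z)=a+(b-a)\max z$.

The distribution $\omega(nK,\tau(z))$ majorises $\delta(z)$. Indeed in both of them the
first $nK$ entries are the largest; on those the former is pointwise no smaller, and on
the others it is pointwise no larger. Also $\delta(z)$ majorises $\omega(K,\tau(z))$,
as we see by averaging all its entries outside one highest block.

Since $\delta(\cdot)$ is affine, $\delta(z)=zD$ for a stochastic matrix $D$. Append to
both $\langle X\rangle$ and $\langle Y\rangle$ the program that visibly chooses a uniform
$\sigma$ and then reassigns $\Vh$ according to row $\Vh$ of $D\sigma$. That gives
$\bigoplus_X[\delta(X)]\Cl\bigoplus_Y[\delta(Y)]$. Now we calculate
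\begin{align*}
 &L(nK,b)\oplus_xL(nK,a)\\
 =\ \ &\textstyle\bigoplus_X\bigl(L(nK,b)\oplus_{\max X}L(nK,a)\bigr)
   &&\text{definition of $x$}\\
 \Rf\ \ &\textstyle\bigoplus_XL(nK,\tau(X))&&\text{by \eqref{e:merge}}\\
 \Rf\ \ &\textstyle\bigoplus_X[\delta(X)]&&\text{by \eqref{e:maj}}\\
 \Cl\ &\textstyle\bigoplus_Y[\delta(Y)]&&\text{shown above}\\
 \Rf\ \ &\textstyle\bigoplus_YL(K,\tau(Y))&&\text{by \eqref{e:maj}}\\
 \Rf\ \ &L(K,a+(b-a)y)&&\text{by \eqref{e:merge}.}
\end{align*}
As $(\Cl)$ is transitive and contains $(\Rf)$, the result follows.\qed
\end{proof}

\subsection{Amplifying the bias}

Put $\beta=y-x>0$ and $\lambda=1-\beta^2/8$, and write $o(t)=t/(1-t)$. Let $m$ be the
largest integer with $n^m\le N/2$. We claim that for $0\le j\le m$ and $0\le t<1$,
\begin{equation}\label{e:ind}
 \Half_N(\theta)\ \Cl\ L(n^{m-j},t)\quad
 \text{for some $\theta\in[0,1]$ with $\theta\le\lambda^jo(t)$.}
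\end{equation}
For $j=0$ take $\theta=t$ and use \eqref{e:base}. To pass from $j$ to $j+1$, let
$c=\beta/4$ and
\[
 a=t-y\,c\,t(1-t),\qquad b=t+(1-y)\,c\,t(1-t).
\]
Then $0\le a\le b<1$ and $yb+(1-y)a=t$. Let $\theta_a,\theta_b$ be given by the
inductive hypothesis at $a,b$, and put $\theta=x\theta_b+(1-x)\theta_a$. Since
$\Half_N(\theta)=\Half_N(\theta_b)\oplus_x\Half_N(\theta_a)$, Lem.~\ref{l:bias} gives
$\Half_N(\theta)\Cl L(n^{m-j-1},t)$.

It remains to bound $\theta$. For $|s|\le1$ we have
\[
 o\bigl(t+sct(1-t)\bigr)=o(t)\Bigl(1+\frac{sc}{1-sct}\Bigr)\le o(t)\,(1+sc+2c^2).
\]
The values $s=1-y$ and $s=-y$, weighted by $x$ and $1-x$, have mean $-\beta$. Hence
$\theta\le\lambda^jo(t)(1-c\beta+2c^2)=\lambda^{j+1}o(t)$, proving \eqref{e:ind}.

Finally define $\gamma>0$ by $\lambda=n^{-3\gamma}$, and take $j=m$ and
$t=1-N^{-\gamma}$. As $n^m>N/(2n)$, we get $\theta\le(2n)^{3\gamma}N^{-2\gamma}$, which
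is at most $N^{-\gamma}$ for large $N$. We have proved our main result.

\begin{theorem}[Dichotomy for compositional closure]\label{t:main}
For every sound preorder $(\preceq)$ on programs, exactly one of the following holds.
\begin{enumerate}
\item[(i)] Its compositional closure is $(\Rf)$.
\item[(ii)] There is $\gamma>0$ such that
$\Half_N(N^{-\gamma})\Cl\Hint_N(1-N^{-\gamma})$ for all sufficiently large even $N$.
\end{enumerate}
\end{theorem}
The cases are exclusive because for large $N$ the pair in (ii) is not a refinement.

\begin{corollary}[A criterion for all preorders]\label{c:crit}
The closure of a preorder is $(\Rf)$ iff the preorder is sound and, for infinitely many
even $N$, some context $\CC$ has
$\CC(\Half_N(1/4))\not\preceq\CC(\Hint_N(1/2))$. The intersection of finitely many
sound, incomplete preorders is incomplete.
\end{corollary}
\begin{proof}
In case (i) there is such a context for every $N$. In case (ii) there is none for large
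$N$, by monotonicity in the parameters. The closure of an intersection is the
intersection of the closures, which gives the second statement.\qed
\end{proof}

\section{Constructive description of the closure for averaged entropies}

An \emph{averaged entropy} is a concave real function $U$ on distributions, applied to
hyper-distributions by taking its expected value (cf.\ \cite{Axioms}). Extend it to
non-negative vectors by $U(p\delta)=pU(\delta)$ for $p\ge0$. The value of a
hyper-distribution is then the sum of the values of its fractions. Write $S\preceq_UI$
when $S,I$ are functionally equivalent and, from each input, the value of $S$ is at most
that of $I$. The extension is superadditive, so $(\preceq_U)$ is sound. Bayes Risk is the
case $U(\delta)=1-\max\delta$.

\subsection{Contexts as matrices}

For a partition $\Pi$ and matrix $A$ put $U(\Pi A)=\sum_{\pi\in\Pi}U(\pi A)$. Write
$\Pi\le_U\Pi'$ when the fractions of $\Pi$ and $\Pi'$ have the same sum, and
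$U(\Pi A)\le U(\Pi'A)$ for every finite non-negative matrix $A$ whose rows are indexed by
the hidden values concerned. Linear functions of the fractions cancel from such comparisons.

\begin{lemma}[Closure of an averaged entropy]\label{l:mat}
We have $S\Cl_UI$ iff, for every input and every final $v$, the output partitions satisfy
$\Pi_S\le_U\Pi_I$.
\end{lemma}
\begin{proof}
Suppose $S\Cl_UI$. The sums agree by functional equivalence. Given $A$, scale it so that its
row $h$ is $q(h)D(h)$, with $q(h)\in[0,1]$ and $D(h)$ a distribution. Append
\[
 \textbf{if}\ \Vv=v\ \textbf{then}\ (\Vh\From D(\Vh))\oplus_{q(\Vh)}(\Vh:=1)\
 \textbf{else}\ \Vh:=1\ \textbf{fi}.
\]
The resulting value is $U(\Pi A)$ plus a contribution from the branches $\Vh:=1$. That
contribution depends only on the overall output distribution, so it cancels.

Conversely, the condition on partitions implies $S\preceq_UI$, by taking $A$ to be the identity
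and summing over $v$. So it suffices that contexts preserve the condition. Putting $S,I$ after
another program, or inside a choice, forms identical mixtures of their outputs from various
inputs and of common outputs; the inequalities add. Appending a program replaces each fraction
$\pi$ at $v$ by fractions $\pi M_{v,i}$, by (F3). The new inequality for $A$ is then a sum of
old inequalities for the matrices $M_{v,i}A$. Equality of sums is preserved in each case.\qed
\end{proof}

\subsection{Every complete entropy approximates Bayes Risk}

\begin{theorem}[Completeness for averaged entropies]\label{t:avg}
An averaged entropy $U$ is complete iff for all $n\ge2$ and $\eps>0$ there are a non-negative
matrix $A$ and a linear function $\ell$ with
\[
 |U(xA)+\ell(x)+\max x|\le\eps\qquad\text{for all }x\in[0,1]^n.
\]
\end{theorem}
\begin{proof}
Suppose the approximations exist and $\Pi\le_U\Pi'$. Let $B$ be non-negative, scaled so that all
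the vectors $\pi B$ lie in the cube. Using the matrices $BA$ and letting $\eps\to0$ gives
$\sum_\Pi\max(\pi B)\ge\sum_{\Pi'}\max(\pi B)$. So by Lem.~\ref{l:mat} the closure for $U$ is
contained in the closure for Bayes Risk, which is $(\Rf)$.

Conversely let $U$ be complete. Write $e_1,\dots,e_n$ for the unit vectors and $\One$ for their sum.
Let $\Pi$ consist of $(n+\eps)\One$ and the vectors $(n-1)e_i$. Let $\Pi'$ consist of the vectors
$2\One-e_i$ and $\eps e_i$. These have the same sum, and after a common scaling they are the outputs
of two programs $\langle\cdot\rangle$. Refinement cannot decrease $\sum_\pi\min\pi$, which is $n+\eps$
for $\Pi$ and $n$ for $\Pi'$. Hence completeness and Lem.~\ref{l:mat} give an $A$ with
$U(\Pi A)>U(\Pi'A)$.

Put $f(x)=U(xA)-\sum_ix_iU(e_iA)$. This is homogeneous and superadditive, and it vanishes at each
$e_i$. Thus $f(x)\ge f(\One)\min x\ge0$, and
\[
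 (n+\eps)f(\One)\ >\ \textstyle\sum_if(2\One-e_i)\ \ge\ nf(\One).
\]
So $f(\One)>0$. Scale $A$ to make $f(\One)=1$; then $f(2\One-e_i)\le1+\eps$ for every $i$.
If $x\in[0,1]^n$ has least entry $x_i$, then $x'=2\One-e_i-x$ has least entry $1-x_i$, and so
\[
 \min x\ \le\ f(x)\ \le\ f(2\One-e_i)-f(x')\ \le\ \min x+\eps.
\]
Finally compose $f$ with the non-negative linear map $x\mapsto(\sum_{k\ne i}x_k)_i$. This turns
$\min x$ into $\sum x-\max x$, and the error on the cube is at most $n\eps$.\qed
\end{proof}

\section{The closures of the standard uncertainty measures}

\subsection{Shannon Entropy and guessing entropy}

Let $H$ be Shannon Entropy, and let $G(\delta)=\sum_ii\,\delta^\downarrow_i$ be guessing entropy,
where $\delta^\downarrow$ is $\delta$ in decreasing order.

\begin{theorem}[Two incomplete entropies]\label{t:HG}
Let partitions $\Pi,\Pi'$ have the same sum.
\begin{enumerate}
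\item[(i)] $\Pi\le_G\Pi'$ iff $\sum_\Pi|\pi\cdot b|\ge\sum_{\Pi'}|\pi\cdot b|$ for all real vectors $b$.
\item[(ii)] $\Pi\le_H\Pi'$ iff, for all strictly positive vectors $a$ and real vectors $b$,
\begin{equation}\label{e:chi}
 \sum_{\pi\in\Pi}\frac{(\pi\cdot b)^2}{\pi\cdot a}\ \ge\
 \sum_{\pi\in\Pi'}\frac{(\pi\cdot b)^2}{\pi\cdot a}.
\end{equation}
\item[(iii)] If an averaged entropy $U$ is continuous and non-affine on the distributions over
some $1..R$, then $(\Cl_U)\subseteq(\Cl_H)$.
\item[(iv)] The inclusions $(\Rf)\subset(\Cl_G)\subset(\Cl_H)$ are strict.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), we have $G(x)=\sum_{i\le k}\min(x_i,x_k)$, which is $-\frac12\sum_{i<k}|x_i-x_k|$ plus a
linear function. So the condition is sufficient. For necessity, let the two columns of $A$ be the
positive and negative parts of $b$.

Next assume \eqref{e:chi}. If $A$ has strictly positive columns $c_k$ with sum $a$, then
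$H(\pi A)=-\sum_k(\pi\cdot c_k)\ln(\pi\cdot c_k/\pi\cdot a)$, in natural units. Taylor's formula
\[
 p\ln\frac pq\ =\ p-q+\int_0^1\frac{(1-s)(p-q)^2}{(1-s)q+sp}\,ds
\]
expresses $-H(\pi A)$ as a linear function plus a positive mixture of the functions in
\eqref{e:chi}. So $H(\Pi A)\le H(\Pi'A)$, and continuity extends this to all non-negative $A$.

To finish (ii) and (iii) we derive \eqref{e:chi} from $\Pi\le_U\Pi'$, for $U$ as in (iii). Let
$\varphi$ be a smooth probability density supported near $\One\in\mathbb R^R$, and put
$F(x)=\int U(x\,\mathrm{diag}(s))\varphi(s)\,ds$. Then $F$ is homogeneous, concave and smooth on
the open orthant, and $F(\Pi A)\le F(\Pi'A)$ for all non-negative $A$ with $R$ columns. When the
support of $\varphi$ is small enough, $F$ is not linear on the open orthant, since $U$ is not. So at
some $p>0$ its second derivative in some direction $r$ is $-c<0$. The matrix
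$A=ap^{\mathsf T}+\eps br^{\mathsf T}$ is positive for small $\eps$, and
\[
 F(\pi A)=(\pi\cdot a)F(p)+\eps(\pi\cdot b)\,\nabla F(p)\cdot r
 -\frac{c\eps^2}2\frac{(\pi\cdot b)^2}{\pi\cdot a}+o(\eps^2).
\]
The linear terms cancel, and letting $\eps\to0$ gives \eqref{e:chi}.

For (iv) we use two known channel examples, omitting normalisation. First take
$\Pi=\{e_1,e_2,e_3,\One\}$ and $\Pi'=\{\One-e_1,\One-e_2,\One-e_3\}$, as in \cite{BR}.
Condition (i) is Hlawka's inequality
\[
 |b_1|+|b_2|+|b_3|+|b_1+b_2+b_3|\ \ge\ |b_1+b_2|+|b_1+b_3|+|b_2+b_3|.
\]
But $\sum\min\pi$ falls from $1$ to $0$, so this is not a refinement.

Second take $\Pi=\{(1,0),(0,1),(3,3)\}$ and $\Pi'=\{(3,1),(1,3)\}$. These come from an erasure
channel and a symmetric channel, namely $\Half_2(1/4)$ and $\Hint_2(1/2)$. Condition (i) fails at
$b=(1,-1)$. Adding a multiple of $a$ to $b$ changes \eqref{e:chi} only by linear terms, so it too
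need only be checked at $b=(1,-1)$. There it reduces to the true inequality
$(3a_1+a_2)(a_1+3a_2)\ge16a_1a_2$.\qed
\end{proof}
Part (iii) is a counterpart of the maximal discrimination of Bayes Risk \cite[Thm.~5]{MMM}: with
context, Shannon Entropy is \emph{minimally} discriminating.

\subsection{Marginal guesswork}

For a hyper-distribution, let $W_\alpha$ be the least $i\ge1$ with $\E\,\Top_i(\delta)\ge\alpha$. Its
order requires functional equivalence and $W_\alpha(S)\le W_\alpha(I)$ from each input. This is not an
averaged entropy, but it is sound because each $\Top_i$ is convex.

\begin{theorem}[Marginal guesswork]
The order for $W_\alpha$ is complete iff $0<\alpha<1$.
\end{theorem}
\begin{proof}
Let $0<\alpha<1$ and suppose the order incomplete. Take $X,Y$ from Lem.~\ref{l:std}, with
vulnerabilities $x<y$. Choose $\delta$ to be a point distribution if $y<\alpha$, and otherwise to have
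$\max\delta<\alpha$. Then $py+(1-p)\max\delta=\alpha$ for some $p\in(0,1]$. In the context
$(-)\oplus_p\langle\delta\rangle$ the program $\langle Y\rangle$ has $W_\alpha=1$, whereas
$\langle X\rangle$ has $W_\alpha>1$. This contradicts $\langle X\rangle\Cl\langle Y\rangle$.

For the endpoints, $W_0$ is constant and $W_1$ depends only on which split-states have positive
probability. The programs $\Half_2(1/4)$ and $\Half_2(1/2)$ are functionally equivalent and have the
same possible output split-states from each input. Both properties are preserved by sequential
composition and choice. So the closure relates the two programs, although
$\Half_2(1/4)\not\Rf\Half_2(1/2)$.\qed
\end{proof}

\subsection{R\'enyi entropies}

Arimoto's conditional R\'enyi entropy \cite{Arimoto} is $\frac\alpha{1-\alpha}\log\E\|\delta\|_\alpha$.
Its order is that of the averaged entropy $\|\delta\|_\alpha$ for $\alpha<1$, and of
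$-\|\delta\|_\alpha$ for $\alpha>1$. Orders $1$ and $\infty$ give the Shannon and Bayes-Risk tests.

\begin{theorem}[R\'enyi entropies]
R\'enyi entropy of order $\alpha\in(0,\infty]$ is complete iff $\alpha=\infty$.
\end{theorem}
\begin{proof}
Let $\alpha\ne1$ be finite and suppose completeness. Apply Thm.~\ref{t:avg} at
$x=(\frac{1+t}2,\frac{1-t}2)$. Then $xA=a+tb$ with $|b_i|\le a_i$, and $f(t)=\|a+tb\|_\alpha$ is
within $\eps$ of $\pm|t|/2$ plus an affine function. Discard the zero coordinates. Differentiating
twice and using Lagrange's identity gives
\[
 f''(t)=(\alpha-1)f(t)^{1-2\alpha}\sum_{i<k}
 \bigl((a_i+tb_i)(a_k+tb_k)\bigr)^{\alpha-2}(a_ib_k-a_kb_i)^2.
\]
For $|t|\le1/2$ each $a_i+tb_i$ lies between $a_i/2$ and $3a_i/2$. So on that interval $f''$ has one
sign and varies by at most a factor $C$ depending only on $\alpha$. The second differences of $f$ with
step $1/4$, centred at $0$ and at $1/4$, are therefore within a factor $C$ of each other. Hence
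$1/4-4\eps\le4C\eps$, which is false for small $\eps$.\qed
\end{proof}
Since $\|\delta\|_\alpha\to\max\delta$, (F2) shows that any finite set of invalid implementations is
rejected in context by one of these incomplete orders. So the infinite family in Cor.~\ref{c:crit}
cannot be replaced by any finite one.

\section{Case study: the cost of guessing}\label{s:case}

An attacker tries values one at a time, and pays $w_i$ if she succeeds on attempt $i$, where
$w_1\le w_2\le\cdots$. Her least expected cost is the averaged entropy
\[
 U_w(\delta)=\textstyle\sum_iw_i\,\delta^\downarrow_i.
\]
Costs $0,1,1,\dots$ give Bayes Risk, which is complete. Costs $1,2,3,\dots$ give guessing entropy,
which is not. We now locate the boundary between these behaviours.

Put $d_j=w_{j+1}-w_j$ and $\nu(J)=\sum_{j\in J}j\,d_j$. Call $\nu$ \emph{doubling} if there are
constants $C,r_0\ge1$ such that $\nu(J)\le C\nu(J')$ whenever $J,J'$ are adjacent intervals of positive
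integers, in either order, of the same length $r\ge r_0$.

\begin{theorem}[Classification of guessing costs]\label{t:cost}
The entropy $U_w$ is complete iff $\nu$ is not doubling.
\end{theorem}
\begin{proof}
That doubling implies incompleteness is proved in Appendix~\ref{a:cost}. Here suppose that $U_w$ is
incomplete. By Thm.~\ref{t:main} we can fix an even $N\ge4$ such that its closure relates
$\Half_N(\theta)$ to $\Hint_N(t)$, with $\theta=1/4$ and $t=1/2$.

Fix integers $s\ge1$ and $k\ge0$. Let $W_l=w_{(l-1)s+1}+\dots+w_{ls}$, and for $l\ge1$ put
\[
 T_l\ =\ W_{l+1}-W_l\ =\ \textstyle\sum_jd_j\,(s-|j-ls|)_+.
\]
Let $A$ send $\pi$ to the vector made of $ks$ copies of $\sum\pi$ and $s$ copies of each of
$\pi_1,\dots,\pi_N$. Up to a linear function, $U_w(\pi A)$ is $-\sum_{i<N}T_{k+i}\Top_i(\pi)$. The
expected value of $N\Top_i-i$ is $\theta\min(i,N-i)$ for $\Half_N(\theta)$, and $t(N-i)/(N-1)$ for
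$\Hint_N(t)$. So Lem.~\ref{l:mat} gives
\begin{equation}\label{e:tent}
 t\sum_{i=1}^{N-1}\frac{N-i}{N-1}\,T_{k+i}\ \le\ \theta\sum_{i=1}^{N-1}\min(i,N-i)\,T_{k+i}.
\end{equation}
Hence $T_{k+1}\le N(T_{k+2}+\dots+T_{k+N-1})$. Using copies of $\sum\pi-\pi_i$ in place of $\pi_i$
exchanges $\Top_i$ and $\Top_{N-i}$, up to linear functions. That gives
$T_{k+N-1}\le N(T_{k+1}+\dots+T_{k+N-2})$. Thus consecutive terms of the sequence
$m_l=\max(T_l,\dots,T_{l+N-3})$ are within a factor $N^2$ of each other.

Now take adjacent $J,J'$ of length $r\ge N$, and set $s=\lfloor r/N\rfloor$. The interval $J'$ contains
$N$ consecutive multiples of $s$. So it contains the supports of $N-2$ consecutive functions
$j\mapsto(s-|j-ls|)_+$, starting at $l=l'$ say. Since $j=\sum_ll\,(s-|j-ls|)_+$, we have
$\nu(J')\ge l'm_{l'}$. The same identity, with $r\le2Ns$, gives $\nu(J)\le\sum l\,m_l$, summed over
$l\ge1$ with $|l-l'|\le4N+1$. Each term is at most $l'm_{l'}$ times a constant depending only on $N$.
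So $\nu$ is doubling.\qed
\end{proof}

The \emph{guessing moments} \cite{Arikan} have $w_i=i^\rho/\rho$, read as $\ln i$ when $\rho=0$. Here
$jd_j$ is within constant factors of $j^\rho$, whose sums are doubling exactly when $\rho>-1$. Thus
\emph{the guessing moment of order $\rho$ is complete iff $\rho\le-1$}. Exponential costs $w_i=2^i$ are
also complete.

These examples show that the rate in Thm.~\ref{t:main} cannot be improved in general. For $-1<\rho<0$
the order is incomplete. But whenever its closure relates $\Half_N(\theta)$ to $\Hint_N(t)$,
inequality \eqref{e:tent} with $s=1$ and $k=0$ gives $td_1\le\theta\sum_{j<N}jd_j=O(\theta N^{1+\rho})$.
So $\gamma\le1+\rho$, which can be arbitrarily small.

\section{Conclusion: the role of contexts}\label{s:concl}

We have characterised the preorders whose compositional closure is refinement. Every sound preorder
that falls short accepts the same invalid implementations, and an averaged entropy avoids them only if
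it can imitate Bayes Risk.

Our results are for the language of \cite{MMM}, which has no demonic choice. That matters. Suppose
$U(\delta_0)<U(\delta_1)$, and let $P_j$ be
\[
 \textbf{if}\ \Vh=j\ \textbf{then}\ \Vh\From\delta_0\ \textbf{else}\ \Vh\From\delta_1\ \textbf{fi}.
\]
An adversary who chooses $j$ knowing the split-state $(v,\delta)$ can reduce the value of $U$ to
$U(\delta_1)-(U(\delta_1)-U(\delta_0))\max\delta$, and no further. With such contexts every non-constant
averaged entropy would measure vulnerability. We have not treated programs that are themselves demonic,
for which see \cite{LICS}. Nor have we treated contexts confined to a fixed finite hidden type.

\subsection*{Related techniques}

On channels, refinement is Blackwell's order \cite{Blackwell}. Its characterisation by all gain
functions is in \cite{POST}, and Buscemi \cite{Buscemi} characterises it by min-entropy under all
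encodings. Like \cite{MMM}, on which Lem.~\ref{l:std} relies, these works establish completeness of
particular tests. Theorems~\ref{t:main} and \ref{t:avg} say which tests are complete.

Comparing Shannon Entropy under all encodings gives the less noisy order of K\"orner and Marton
\cite{KM}, who showed it strictly weaker than Blackwell's. Condition \eqref{e:chi} is the
$\chi^2$-characterisation of that order by Makur and Polyanskiy \cite{MP}, and the local expansion we
use for Thm.~\ref{t:HG}(iii) adapts the usual one for $f$-divergences (see \cite{MZ}). The condition in
Thm.~\ref{t:HG}(i) is the zonotope, or two-decision, order \cite{Blackwell,BR}. Thus the separations
between these three channel orders are known; what we add there is their identification as closures,
and the minimality statement. R\'enyi channel orders without an encoding are studied by Hirche
\cite{Hirche}.

Our dichotomy was suggested by the theorem of Maurey and Pisier \cite{MaPi} that a Banach space either
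contains all the spaces $\ell_\infty^n$ almost isometrically or has finite cotype. The blocks of
Lem.~\ref{l:bias} and the random signs of the appendix are ideas from that subject, though we use none
of its theorems.

\appendix
\section{Proof that doubling costs are incomplete}\label{a:cost}

Assume that $\nu$ is doubling and, for a contradiction, that $U_w$ is complete. Completeness will give
$M$ perturbations, each with a noticeable effect on $U_w$, whose signed sums all have bounded effect.
Doubling will force the effect of a random signed sum to grow with $M$.

\subsection{A growth estimate}

For an interval $J=\{a+1,\dots,b\}$ of positive integers and real $s\ge0$, put
\[
 \Phi_J(s)=\sum_{a<j<b}d_j\min(s,r_j),\qquad\text{where }r_j=\min(j-a,b-j).
\]
This is concave and non-decreasing, with $\Phi_J(0)=0$. We show that there is a function $\eta(M)\to0$,
depending only on $w$, such that
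\begin{equation}\label{e:growth}
 \Phi_J(p/\sqrt M)\le\eta(M)\,\Phi_J(p)\qquad\text{for all $J$ and }0\le p\le|J|.
\end{equation}

Let $\mu(r)=\sum_{r_j\le r}d_jr_j$. On each half of $J$ the ratio $r_j/j$ is non-decreasing in $r_j$.
So doubling, applied at each end of $J$, gives $\mu(2r)\ge(1+1/C)\mu(r)$ for integers $r\ge r_0$ with
$4r<|J|$. Iterate this from $r=\lceil\max(r_0,4s)\rceil$, noting that $\mu(4s)=0$ if $4s<1$. We obtain
$\Lambda\ge4$, depending only on $C$ and $r_0$, with $\mu(\Lambda s)\ge4\mu(4s)$ whenever
$\Lambda s\le|J|$.

For such $s$, the terms of $\Phi_J(s)$ with $r_j\le4s$ total at most
$\mu(4s)\le\Phi_J(\Lambda s)/4$. Each other term is at most a quarter of the corresponding term of
$\Phi_J(\Lambda s)$. Hence $\Phi_J(s)\le\Phi_J(\Lambda s)/2$, and iteration gives \eqref{e:growth}.

\subsection{Second differences as matchings}

Fix $M\ge16$. Apply Thm.~\ref{t:avg} with $n=2M$ and $\eps=1/256$, at the points $x$ with coordinates
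$(1\pm z_m)/2$ for $z\in[-1,1]^M$. Write $xA=y+\sum_mz_mu^m\in\mathbb R^R$, ordering the columns of $A$
so that $y_1\ge\dots\ge y_R$. Up to a linear function, $-U_w$ is $V=\sum_{j<R}d_j\Top_j$. Therefore
$\Gamma(u)=V(y+u)+V(y-u)-2V(y)$ satisfies
\[
 \textstyle\bigl|\Gamma(\sum_mz_mu^m)-\max_m|z_m|\bigr|\le1/64.
\]

A \emph{matching across $j$} is a set of disjoint pairs $(i,k)$ with $i\le j<k$. Let $\kappa_j(u)$ be the
largest total of $|u_i-u_k|-|y_i-y_k|$ over such a matching, and put $\kappa=\sum_{j<R}d_j\kappa_j$.
Every $j$-set arises from $1..j$ by exchanges along a matching. So
$\Top_j(y+u)-\sum_{i\le j}(y_i+u_i)$ is the largest total of $u_k-u_i-|y_i-y_k|$. Add this to the
corresponding expression for $-u$. Each of the two is at most $\kappa_j(u)$, and splitting an optimal
matching by the sign of $u_k-u_i$ shows that their sum is at least $\kappa_j(u)$. Thus
$\kappa\le\Gamma\le2\kappa$. With $Z=\sum_m\sigma_mu^m$, for independent uniform signs $\sigma_m$, we get
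\begin{equation}\label{e:cube}
 \kappa(Z)\le2,\qquad\kappa(u^m/32)\ge1/128\quad\text{for every }m.
\end{equation}

\subsection{Matchings estimated by counting pairs}

Let $\lambda$ range over all integer powers of $2$. Let $\mathcal J_\lambda$ list the non-empty index
intervals $\{i: q\lambda/8\le y_i<(q+2)\lambda/8\}$ for $q\in\mathbb Z$. Each index is in two of them.
Within any one, the $y$-values differ by less than $\lambda/4$. Two indices whose $y$-values differ by
at most $\lambda/8$ lie in a common one. For $\zeta\ge1$ define
\[
 s_J(u,\lambda)=\frac{\#\{(i,k)\in J^2:|u_i-u_k|>\lambda\}}{|J|},\qquad
 \Psi_\zeta(u)=\sum_\lambda\zeta\lambda\sum_{J\in\mathcal J_\lambda}
 \Phi_J\bigl(s_J(u,\zeta\lambda)\bigr).
\]

\begin{lemma}[Comparison]\label{l:comp}
For all $u$ and $\zeta\ge1$ we have $\kappa(u/32)\le\Psi_1(u)$ and $\Psi_\zeta(u)\le64\,\kappa(u)$.
\end{lemma}
\begin{proof}
Fix $j$; in each inequality we compare the coefficients of $d_j$.

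For the first, take an optimal matching for $\kappa_j(u/32)$ in which every pair contributes positively.
Assign each pair to the $\lambda$ with $2\lambda<|u_i-u_k|\le4\lambda$. It contributes at most $\lambda$,
and $|y_i-y_k|<\lambda/8$, so we can assign it also to some $J\in\mathcal J_\lambda$ containing both its
ends. The number of pairs assigned to $(\lambda,J)$ is at most $r_j$. It is also at most
$s_J(u,\lambda)$, because the pairs are disjoint and every index of $J$ differs in $u$ by more than
$\lambda$ from at least one end of each pair. This proves the first inequality.

For the second, list the pairs across $j$ that have $|u_i-u_k|\ge2|y_i-y_k|$, in decreasing order of
$|u_i-u_k|$, and select a matching from them greedily. Let $g(\tau)$ count the selected pairs with
$|u_i-u_k|>\tau$. Then $\int_0^\infty g\le2\kappa_j(u)$.

Take $J=\{a+1,\dots,b\}\in\mathcal J_\lambda$ with $a<j<b$, and put $\tau=\zeta\lambda/2$. Call the ends
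of those $g(\tau)$ pairs \emph{used}. Any pair in $J$ across $j$ with $|u_i-u_k|>\tau$ was listed, and
so has a used end. If $g(\tau)<r_j$, then $J$ has unused indices on both sides of $j$. Unused indices on
opposite sides differ in $u$ by at most $\tau$, so any two unused indices of $J$ differ by at most
$2\tau=\zeta\lambda$. Hence $s_J(u,\zeta\lambda)\le4g(\tau)$ in that case. In every case, then,
$\min(s_J(u,\zeta\lambda),r_j)\le4g(\tau)$. There are at most two such $J$ for each $\lambda$. So the
coefficient of $d_j$ in $\Psi_\zeta(u)$ is at most
$8\sum_\lambda\zeta\lambda\,g(\zeta\lambda/2)\le32\int_0^\infty g\le64\kappa_j(u)$.\qed
\end{proof}

\subsection{Random signs}

Fix $\lambda$ and $J\in\mathcal J_\lambda$. For $(i,k)\in J^2$ let $n_{ik}$ count the $m$ with
$|u^m_i-u^m_k|>\lambda$. Say that $p|J|$ pairs have $n_{ik}\ge1$, and $q|J|$ pairs have
$n_{ik}>\sqrt M$. Then $p\le|J|$, and the average of $s_J(u^m,\lambda)$ over $m$ is at most
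$p/\sqrt M+q$. By concavity, subadditivity and \eqref{e:growth},
\[
 \frac1M\sum_m\Phi_J\bigl(s_J(u^m,\lambda)\bigr)\ \le\ \eta(M)\Phi_J(p)+\Phi_J(q).
\]

Put $\zeta=M^{1/4}/2$ and $D=Z_i-Z_k$. If $n_{ik}\ge1$ then $|D|>\lambda$ with probability at least
$1/2$, by conditioning on all signs but one. If $n_{ik}>\sqrt M$ then $\E D^2>(2\zeta\lambda)^2$. Since
$\E D^4\le3(\E D^2)^2$, the Paley--Zygmund inequality then gives $|D|>\zeta\lambda$ with probability at
least $3/16$. Concavity gives $\Phi_J(cs)\ge c\,\Phi_J(s)$ for $c\in[0,1]$. Apply this with $c$ the
random proportion of the relevant pairs that exceed their threshold:
\[
 \E\,\Phi_J\bigl(s_J(Z,\lambda)\bigr)\ge\tfrac12\Phi_J(p),\qquad
 \E\,\Phi_J\bigl(s_J(Z,\zeta\lambda)\bigr)\ge\tfrac3{16}\Phi_J(q).
\]
Combine the last two displays, multiply by $\lambda$, and sum over $J$ and $\lambda$. With
Lem.~\ref{l:comp} and \eqref{e:cube} we obtain
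\[
 \frac1{128}\le\frac1M\sum_m\Psi_1(u^m)
 \le2\eta(M)\,\E\Psi_1(Z)+\frac{16}{3\zeta}\,\E\Psi_\zeta(Z)
 \le128\Bigl(2\eta(M)+\frac{16}{3\zeta}\Bigr).
\]
The right-hand side tends to $0$ as $M\to\infty$. This contradiction completes the proof of
Thm.~\ref{t:cost}.\qed

\end{document}
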